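\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\im}{\mathrm{Im}\,}

\title{\bf Leptoquark-Induced Neutrino Radiative Decay\\
in an External Field with Quark Confinement\\ and Photon Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transition $\nu_i\to\nu_j\gamma$ induced by the Pati--Salam vector
leptoquark in a constant crossed field is calculated with allowance for quark
confinement and for photon dispersion and absorption. The calculation holds for
$\kappa=(e^2\,pFFp)^{1/6}\ll m_\pi$ and any $\kappa/m_e$. The axial amplitude
responsible for the known free-quark result is shown to cancel in QCD up to
terms of order $(\kappa/m_\pi)^6$. The leading field-induced amplitude flips
the neutrino helicity and is fixed by the QCD axion--photon coupling. The
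helicity-flip probability, including the vacuum dipole vertex, is obtained in
integral form and evaluated analytically in both limits. For $\kappa\gg m_e$ it
consists of two terms growing as $E_\nu^{1/3}$ and $E_\nu^{5/3}$, instead of
the linear law found earlier. For generic mixing and $\kappa=10$~MeV it exceeds
the free-quark estimate by a factor of order $10^6$.
\end{abstract}

\section{Introduction}

Oscillation experiments have established that neutrinos have masses and mix, so
the decay $\nu_i\to\nu_j\gamma$ must occur. In the Standard Model (SM) with
massive neutrinos its vacuum rate is far too small to be observed, because of
the GIM cancellation and the tiny energy release. The process is therefore
sensitive both to new interactions and to the environment of the neutrino.

One source of new interactions is the Pati--Salam symmetry
$SU(4)_V\times SU(2)_L\times G_R$~\cite{PS}. Its vector leptoquark $X$ connects
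neutrinos with $u$, $c$ and $t$ quarks through a mixing matrix of its
own~\cite{KM94}.

An external electromagnetic field is an environment that strongly catalyzes the
decay~\cite{GMV}. The leptoquark contribution in a constant crossed field
$F_{\alpha\beta}$ was calculated by Mikheev, Zilberman and
Vassilevskaya~\cite{MZV}. For a neutrino with momentum $p$ and energy $E_\nu$
the field enters through
\begin{equation}
\kappa=\left[e^2(pFFp)\right]^{1/6},\qquad \chi=(\kappa/m_e)^3 .
\end{equation}
For instance, $\kappa=10$~MeV for a 170~GeV neutrino crossing a magnetic field
of $10^{12}$~G. The main result of~\cite{MZV}, stated for
$m_u\ll\kappa\ll m_c$, is
\begin{equation}
W_{\rm free}=\frac{8\alpha^2\alpha_s^2}{9\pi E_\nu M_X^4}\,(pFFp)
\left(1-\frac{m_j^4}{m_i^4}\right)|{\cal U}_{iu}{\cal U}^*_{ju}|^2 .
\label{free}
\end{equation}
As far as we know, it has not been superseded.

Two assumptions underlie~(\ref{free}). The first is that the $u$ quark
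propagates freely with its current mass, although the characteristic loop
momentum $\kappa$ is below the hadronic scale in most of the stated range. The
need to replace light-quark loops by hadrons is familiar from the muon
$g-2$~\cite{CMV} and from $\mu\to e\gamma$~\cite{DJMS}. The second is that the
photon is massless and stable, although at $\chi\gg1$ its induced mass and width
are both of order $\sqrt\alpha\,\kappa\gg m_i$~\cite{NR}.

Later studies of neutrinos in external fields have concentrated on SM
couplings. They cover Cherenkov emission~\cite{IR,GS}, the axial--vector loop in
an arbitrary plane wave~\cite{MKD}, and the process $\nu\to\nu e^+e^-$ in a
crossed field~\cite{KMR}.

In this work we remove both assumptions for $\kappa\ll m_\mu,m_\pi$. We show
that the amplitude behind~(\ref{free}) cancels in this range, and we calculate
the probability that takes its place.

\section{The amplitude of the transition in the crossed field}

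\subsection{The neutrino--quark Lagrangian}

We use the model of~\cite{MZV}, with Dirac neutrinos and the coupling
$(g_s/\sqrt2)\,{\cal U}_{iq}\,\bar\nu_i\gamma^\alpha q\,X_\alpha+{\rm h.c.}$
After a Fierz rearrangement, $X$ exchange gives
\begin{align}
{\cal L}=G\sum_{q=u,c,t}\xi_q\Big[&(\bar\nu_j\nu_i)(\bar qq)
+(\bar\nu_ji\gamma_5\nu_i)(\bar qi\gamma_5q)
-\tfrac12(\bar\nu_j\gamma^\alpha\nu_i)(\bar q\gamma_\alpha q)\nonumber\\
&-\tfrac12(\bar\nu_j\gamma^\alpha\gamma_5\nu_i)
(\bar q\gamma_\alpha\gamma_5q)\Big],
\label{L}
\end{align}
where
\begin{equation}
G=\frac{2\pi\alpha_s}{M_X^2},\qquad
\xi_q={\cal U}_{jq}{\cal U}^*_{iq},\qquad \sum_q\xi_q=\delta_{ij}.
\end{equation}
The products $m_q\bar qq$ and $m_q\bar q\gamma_5q$ are renormalization-group
invariant. The QCD running of the first two operators is therefore included if
$\alpha_s$ and the quark masses in the couplings below are taken at the scale
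$M_X$.

A constant field transfers no momentum, so the photon carries $k=p-p'$, where
$p'$ is the momentum of $\nu_j$. The form factors of a one-photon matrix element
$\langle\gamma|\bar q\Gamma q|0\rangle_F$ depend only on $k^2$ and on
$\kappa_k^6=e^2(kFFk)$. We take these matrix elements in full QCD, without
virtual photons. Since the lightest hadron is the pion, their low-energy
expansion runs in $k^2/m_\pi^2$ and $\kappa_k^6/m_\pi^6$. Overall signs of the
individual vertices play no role below and are not tracked.

\subsection{Cancellation of the axial amplitude}

Consider first the kinematics of~\cite{MZV}: $i\ne j$, $k^2=0$ and
$E_\nu\gg m_i$. Parity and gauge invariance allow one structure for the
pseudoscalar density,
\begin{equation}
m_q\langle\gamma|\bar qi\gamma_5q|0\rangle_F
=\frac{\alpha}{4\pi}\,C_q(\kappa_k)\,\tilde F^{\alpha\beta}f^*_{\alpha\beta},
\qquad f_{\alpha\beta}=k_\alpha\epsilon_\beta-k_\beta\epsilon_\alpha ,
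\label{Cq}
\end{equation}
with $\tilde F^{\alpha\beta}=\frac12\varepsilon^{\alpha\beta\gamma\delta}
F_{\gamma\delta}$. The three quarks have equal charges and $\sum\xi_q=0$. Both
the gluon and the photon anomaly therefore drop out of the identity
\begin{equation}
\partial^\alpha\sum_q\xi_q\,\bar q\gamma_\alpha\gamma_5q
=2\sum_q\xi_q\,m_q\,\bar qi\gamma_5q .
\label{ward}
\end{equation}

The three momenta are collinear, $k=yp$. Up to a phase,
$\bar\nu_j\gamma^\alpha\gamma_5\nu_i=2\sqrt{1-y}\;k^\alpha/y$, so the neutrino
current selects just the divergence~(\ref{ward}). For the photon polarized along
$\tilde Fk$ one has $|\tilde Ff^*|=2y\sqrt{pFFp}$, and the axial amplitude is
\begin{equation}
|M_A|=\frac{2\alpha\alpha_s}{M_X^2}\sqrt{(1-y)(pFFp)}\;
\Big|\sum_q\xi_q\,C_q(\kappa_k)\Big| .
\label{MA}
\end{equation}
This relation is exact in the strong interaction and in the field.

A free quark loop has $C_q=8/3$ for $\kappa_k\ll m_q$ and $C_q\to0$ for
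$\kappa_k\gg m_q$. The sum in~(\ref{MA}) is then $-8\xi_u/3$ for
$m_u\ll\kappa_k\ll m_c$. Integrating $|M_A|^2/(16\pi E_\nu)$ over
$0<y<1-m_j^2/m_i^2$ reproduces~(\ref{free}).

In QCD the constants $C_q(0)$ are found as follows. Add the source
$\theta\,m_q\bar qi\gamma_5q$ for one flavour. To first order in $\theta$ this
is a phase of $m_q$, and a chiral rotation of $q$ converts it into
\begin{equation}
\theta\left[\frac{\alpha_s}{8\pi}\,G^a\tilde G^a
+\frac83\,\frac{\alpha}{8\pi}\,{\cal F}\tilde{\cal F}\right].
\label{theta}
\end{equation}
Here $G^a$ is the gluon field strength, ${\cal F}$ is the total electromagnetic
field strength, and $8/3=2N_cQ_q^2$. Expression~(\ref{theta}) is the same for
$u$, $c$ and $t$. It is the interaction of an axion $a=\theta f_a$ with anomaly
ratio $8/3$, whose low-energy form is
$\theta\,C\,(\alpha/8\pi){\cal F}\tilde{\cal F}$. Differentiation with respect
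to $\theta$ gives
\begin{equation}
m_q\langle\bar qi\gamma_5q\rangle=\frac{\alpha}{8\pi}\,C\,
{\cal F}\tilde{\cal F},\qquad C_u(0)=C_c(0)=C_t(0)=C .
\label{C}
\end{equation}
At leading chiral order $C=2m_u/(m_u+m_d)$. The next order gives
$C=8/3-1.92(4)=0.75(4)$~\cite{GHPV}, and the lattice result of~\cite{lat}
corresponds to $C=0.90(8)$.

Unitarity of ${\cal U}$ now removes the constant term in~(\ref{MA}):
\begin{equation}
\sum_q\xi_q\,C_q(\kappa_k)=O\!\left(\kappa_k^6/m_\pi^6\right).
\label{cancel}
\end{equation}
The GIM-type cancellation thus persists up to the hadronic scale, whereas for
free quarks it ends at $\kappa_k\sim m_u$. The on-shell axial probability is at
most of order $(\kappa/m_\pi)^{12}\,W_{\rm free}$.

Photon virtuality does not restore the amplitude. To first order in $F$, a
conserved current $j^\alpha$ couples only through
$j^\alpha\tilde{\cal F}_{\alpha\beta}\partial_\gamma{\cal F}^{\gamma\beta}$
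\cite{CMV,GS}. This term is smaller than the free-quark amplitude by at least a
factor $k^2/m_\pi^2$.

\subsection{The surviving vertices}

Up to dimension seven, the neutrino--photon interaction below the hadronic
scale is
\begin{align}
{\cal L}_{\nu\gamma}={}&\frac{\mu}{2}\,\bar\nu_j\sigma^{\alpha\beta}\nu_i\,
{\cal F}_{\alpha\beta}
+b\,\bar\nu_j\gamma^\alpha\nu_i\,\partial^\beta{\cal F}_{\beta\alpha}
\nonumber\\
&+\frac{g_1}{4}\,\bar\nu_j\nu_i\,{\cal F}_{\alpha\beta}{\cal F}^{\alpha\beta}
+\frac{g_2}{4}\,\bar\nu_ji\gamma_5\nu_i\,
{\cal F}_{\alpha\beta}\tilde{\cal F}^{\alpha\beta}.
\label{Leff}
\end{align}
From here on the case $i=j$ is also allowed.

The last two terms are neutrino polarizabilities~\cite{pol}. With one
${\cal F}$ replaced by $F$ they form the field-induced amplitude.
Equations~(\ref{L}) and~(\ref{C}) give
\begin{equation}
g_2=\frac{\alpha\alpha_s}{M_X^2}\,C\sum_q\frac{\xi_q}{m_q}.
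\label{g2}
\end{equation}
To find $g_1$ we use $\langle\bar uu\rangle=-\partial{\cal L}/\partial m_u$.
The charged-pion loop contributes
$-(\alpha/48\pi)\,{\cal F}^2\ln(\Lambda^2/m_\pi^2)$ to the Lagrangian, and
$m_\pi^2\propto m_u+m_d$. The field-dependent part of the condensate is
therefore $-\alpha{\cal F}^2/[48\pi(m_u+m_d)]$, in agreement with~\cite{CMW}. At
leading chiral order, and without terms of order $1/m_{c,t}$,
\begin{equation}
g_1=\frac{\alpha\alpha_s}{M_X^2}\,\frac{\xi_u}{6(m_u+m_d)} .
\label{g1}
\end{equation}
To this accuracy $|g_1/g_2|=1/12$, so $g_1$ changes the probability by less than
one percent.

The first two terms of~(\ref{Leff}) exist in vacuum and were not considered
in~\cite{MZV}. They must be kept once $k^2\neq0$. A gauge boson of mass $M$,
with couplings $g_L$ and $g_R$ to a neutrino and a fermion of charge $Q_f$ and
mass $m_f\ll M$, generates the moment
$|\mu|=e|Q_fg_Lg_R|\,m_f/(4\pi^2M^2)$~\cite{dip}. For three colours and
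$g_Lg_R=g_s^2\xi_q/2$ this becomes
\begin{equation}
\mu=\frac{e\,\alpha_s\,\overline m}{\pi M_X^2},\qquad
\overline m=\sum_q\xi_q\,m_q .
\label{mu}
\end{equation}
The enhancement of the leptoquark-induced moment by $m_t$ is known~\cite{CH}.

The vector quark current produces the term with $b$. Its part linear in $F$
vanishes by charge conjugation. By Maxwell's equations the $b$ term is
equivalent to the contact interaction
$eb\,(\bar\nu_j\gamma^\alpha\nu_i)(\bar e\gamma_\alpha e)$. It merely shifts a
coupling in the known helicity-conserving processes~\cite{IR,KMR}, as do
electroweak penguin loops, which we omit. We retain $b$ because it provides a
check.

\subsection{Ultrarelativistic neutrino}

We now neglect the neutrino masses; the condition for this is given in
Section~3. Let $n$ be the null vector along which the crossed field propagates,
and put
\begin{equation}
y=\frac{(nk)}{(np)},\qquad Q^2=-k^2,\qquad \kappa_k^3=y\kappa^3,\qquad
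\chi_k=y\chi .
\end{equation}
In a frame with $p_\perp=0$,
\begin{equation}
k_\perp^2=(1-y)Q^2,\qquad
\frac{d^3p'}{2E'}=\frac14\,dy\,dQ^2\,d\varphi ,
\label{ps}
\end{equation}
where $\varphi$ is the azimuth of $k_\perp$. The photon eigenmodes are
\begin{equation}
\epsilon_1=\frac{Fk}{\sqrt{kFFk}},\qquad
\epsilon_2=\frac{\tilde Fk}{\sqrt{kFFk}},
\end{equation}
together with the timelike unit vector $\epsilon_3$ orthogonal to $k$,
$\epsilon_1$ and $\epsilon_2$. The vector $P=p+p'$ obeys $(Pk)=0$ and $P^2=Q^2$.
Its components are
\begin{equation}
(P\epsilon_1)=\frac{2k_\perp}{y}\cos\varphi,\quad
(P\epsilon_2)=\frac{2k_\perp}{y}\sin\varphi,\quad
(P\epsilon_3)^2=\frac{(2-y)^2}{y^2}\,Q^2 .
\end{equation}

By the Gordon identity the dipole current equals $\mu(\bar\nu_j\nu_i)P^\alpha$.
For a definite initial helicity
$|\bar\nu_j\nu_i|^2=|\bar\nu_j\gamma_5\nu_i|^2=Q^2$. The vertex $g_\lambda$
emits only the mode $\lambda$, with an amplitude of modulus
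$|g_\lambda|\,Q\,y\sqrt{pFFp}$. Its interference with the dipole is linear in
$\cos\varphi$ or $\sin\varphi$ and integrates to zero.

The $b$ vertex conserves helicity and does not interfere with the other three.
The symmetric part of its current tensor is
$|b|^2Q^4(P^\alpha P^\beta-k^\alpha k^\beta-Q^2g^{\alpha\beta})$. Averaged over
$\varphi$, the squared amplitudes are therefore
\begin{align}
\overline{|M_{1,2}|^2}&=\frac{2(1-y)}{y^2}\,Q^4|\mu|^2
+y^2(pFFp)\,Q^2|g_{1,2}|^2+\frac{2-2y+y^2}{y^2}\,Q^6|b|^2,\nonumber\\
\overline{|M_3|^2}&=\frac{(2-y)^2}{y^2}\,Q^4|\mu|^2
+\frac{4(1-y)}{y^2}\,Q^6|b|^2 .
\label{M2}
\end{align}

\section{The transition probability}

\subsection{General expression}

In the field a photon can convert into an $e^+e^-$ pair, so it is not an
asymptotic state. The well-defined quantity is the probability of
$\nu_i\to\nu_j$ summed over the final states of the emitted photon. It is
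determined by the absorptive part of the photon propagator.

We use the propagator with the one-loop polarization operator
resummed~\cite{NR,MMF}. Its denominators are $Q^2+\Sigma_\lambda$ for
$\lambda=1,2$ and $Q^2(1+\hat\Pi)$ for the third mode, where
\begin{align}
\Sigma_\lambda&=\Pi_\lambda+Q^2\hat\Pi,\nonumber\\
\Pi_\lambda&=\frac{2\alpha m_e^2}{3\pi}\int_0^1dx\,(v+c_\lambda)\,
\frac{f'(\zeta)}{z},\qquad c_1=-1,\quad c_2=2,\label{Pi}\\
\im\hat\Pi&=2\alpha\int_0^1\frac{dx}{v}\,\Ai_1(\zeta).\nonumber
\end{align}
The notation is
\begin{gather*}
v=\frac1{x(1-x)},\qquad z=\Big(\frac{v}{\chi_k}\Big)^{2/3},\qquad
\zeta=z\Big(1+\frac{Q^2}{v\,m_e^2}\Big),\\
f(\zeta)=i\int_0^\infty dt\,e^{-i(\zeta t+t^3/3)},\qquad
\im f=\pi\Ai,\qquad \Ai_1(\zeta)=\int_\zeta^\infty\Ai(t)\,dt .
\end{gather*}
The real part of $\hat\Pi$ is a logarithmic correction of order $\alpha$ to the
charge and will not be needed. The spectral densities are
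\begin{equation}
\rho_{1,2}=\frac{-\im\Sigma_{1,2}}{\pi\,|Q^2+\Sigma_{1,2}|^2},\qquad
\rho_3=\frac{\im\hat\Pi}{\pi Q^2\,|1+\hat\Pi|^2}.
\label{rho}
\end{equation}

In the golden rule, $2\pi\rho_\lambda$ replaces $2\pi\delta(k^2)$. With the
measure~(\ref{ps}) we obtain, for any $\chi$,
\begin{equation}
W=\frac1{16\pi E_\nu}\int_0^1dy\int_0^\infty dQ^2\sum_{\lambda=1}^3
\rho_\lambda\,\overline{|M_\lambda|^2}=W_\mu+W_g+W_b .
\label{W}
\end{equation}
The three terms correspond to those of~(\ref{M2}). The probability of
$\nu_{iL}\to\nu_{jR}$ is $W^{(X)}=W_\mu+W_g$, and it has no interference with
the helicity-conserving $W$-boson amplitude.

To evaluate~(\ref{W}) we need the integrals
\begin{align}
B(s)&=\int_0^1dx\,v^{-s}=\frac{\Gamma^2(s+1)}{\Gamma(2s+2)},\nonumber\\
A(s)&=\int_0^\infty dz\,z^{s-1}\Ai(z)
=\frac{\Gamma(s)}{3^{(s+2)/3}\,\Gamma\big((s+2)/3\big)} .
\label{AB}
\end{align}

For $\chi\ll1$ absorption is exponentially small, and $f'\simeq-1/\zeta^2$. Then
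$\rho_3=0$ and $\rho_\lambda=\delta(Q^2-a_\lambda y^2)$, with
\begin{equation}
a_1=\frac{4\alpha}{45\pi}\,m_e^2\chi^2,\qquad
a_2=\frac{7\alpha}{45\pi}\,m_e^2\chi^2 .
\end{equation}
The process is Cherenkov emission of real photons, with probability
\begin{equation}
W^{(X)}=\frac{|\mu|^2(a_1^2+a_2^2)}{96\pi E_\nu}
+\frac{(pFFp)\,\big(a_1|g_1|^2+a_2|g_2|^2\big)}{80\pi E_\nu}.
\label{small}
\end{equation}
The SM analogue of the $g_2$ term was found in~\cite{GS}.

The neutrino masses are negligible if $m_{i,j}^2\ll|\Pi_\lambda|$. A sufficient
condition is $m_{i,j}\ll7~{\rm keV}\times\min(\chi,1)$. We now turn to
$\chi\gg1$, where~(\ref{free}) was meant to apply.

\subsection{The field-induced term at $\chi\gg1$}

For $\chi_k\gg1$ one may put $\zeta=Q^2/(v^{1/3}\kappa_k^2)$ in~(\ref{Pi}),
which gives
\begin{equation}
-\im\Sigma_\lambda=\frac{2\alpha}{3}\,\kappa_k^2\int_0^1\frac{dx}{v^{2/3}}
\left[-(v+c_\lambda)\Ai'(\zeta)-3\zeta\,\Ai_1(\zeta)\right].
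\label{ImS}
\end{equation}
At $Q^2=0$ we use $f'(0)=3^{-1/3}\Gamma(2/3)\,e^{-i\pi/3}$ and
$B(2/3)=B(-1/3)/7$ to find
\begin{equation}
\Pi_\lambda^0=\alpha\,d_\lambda\,\kappa_k^2\,e^{-i\pi/3},\qquad
d_\lambda=\frac{2\,\Gamma(2/3)\,B(-1/3)}{3^{4/3}\pi}\,\frac{7+c_\lambda}{7}.
\end{equation}
Numerically $d_1=0.351$ and $d_2=0.526$. Since ${\rm Re}\,\Pi^0_\lambda>0$, a
light neutrino could not emit a stable photon of this mass. The transition
proceeds through the photon width.

According to~(\ref{M2}) and~(\ref{W}),
\begin{equation}
W_g=\frac{(pFFp)}{16\pi E_\nu}\sum_{\lambda=1,2}|g_\lambda|^2
\int_0^1dy\,y^2S_\lambda,\qquad
S_\lambda=\int_0^\infty dQ^2\,Q^2\rho_\lambda .
\label{Wg0}
\end{equation}
Up to logarithms $\Sigma_\lambda-\Pi^0_\lambda=O(\alpha Q^2)$, while
$|Q^2+\Pi_\lambda^0|\ge Q^2$. We may therefore replace $\Sigma_\lambda$ by
$\Pi^0_\lambda$ in the denominator of~(\ref{rho}), with a relative error of
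order $\alpha$.

Split the integral at a point $Q_0^2$ such that
$\alpha\kappa_k^2\ll Q_0^2\ll\kappa_k^2$. Below this point the
numerator~(\ref{ImS}) is constant, and
\begin{equation}
\int_0^{Q_0^2}\frac{Q^2\,dQ^2}{|Q^2+\Pi^0_\lambda|^2}
\simeq\ln\frac{Q_0^2}{|\Pi^0_\lambda|}-\frac{\pi}{3\sqrt3}.
\end{equation}
Above it the denominator is $Q^4$. The required integrals follow
from~(\ref{AB}):
\begin{align}
-\int_\delta^\infty\frac{d\zeta}{\zeta}\,\Ai'(\zeta)&\simeq|\Ai'(0)|
\left[\ln\frac1\delta-\frac23\gamma_E+\frac16\ln3+\frac{\pi}{6\sqrt3}\right],
\nonumber\\
\int_0^\infty d\zeta\,\Ai_1(\zeta)&=|\Ai'(0)| .
\end{align}
Here $\delta=Q_0^2/(v^{1/3}\kappa_k^2)$ and $\gamma_E$ is Euler's constant. The
remaining $x$ integrals are averages with the weight $v^{-2/3}(v+c_\lambda)$.
From $B(s)$ and its derivative,
\begin{equation}
\langle\ln v\rangle=6-\frac{2\pi}{\sqrt3}-\frac{9c_\lambda}{14(7+c_\lambda)},
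\qquad
\Big\langle\frac1{v+c_\lambda}\Big\rangle=\frac1{7+c_\lambda}.
\end{equation}

In the sum of the two regions $Q_0$ cancels, leaving
$S_\lambda=s_\lambda\,\alpha\kappa_k^2$ with
\begin{equation}
s_\lambda=\frac{\sqrt3\,d_\lambda}{2\pi}\left[\ln\frac1{\alpha d_\lambda}
+2-\frac23\gamma_E+\frac16\ln3-\frac{5\pi}{6\sqrt3}
-\frac{42+3c_\lambda}{14(7+c_\lambda)}\right].
\end{equation}
The $y$ integral in~(\ref{Wg0}) is $\int_0^1y^{8/3}dy=3/11$. Hence
\begin{equation}
W_g=\frac{3\,\kappa^8}{704\,\pi^2E_\nu}
\left(s_1|g_1|^2+s_2|g_2|^2\right),\qquad s_1=0.56,\quad s_2=0.79 .
\label{Wg}
\end{equation}
Up to logarithms, the relative corrections are of order $\alpha$, $\chi^{-2/3}$
and $\kappa^2/m_\pi^2$. The term $\ln(1/\alpha)$ shows that the resummation is
necessary: without it $S_\lambda$ diverges at $Q^2=0$.

\subsection{The dipole term at $\chi\gg1$}

The dipole term has one more power of $Q^2$. The region
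$Q^2\lesssim|\Pi_\lambda|$ then contributes only at the next order in $\alpha$,
and the denominators in~(\ref{rho}) can be replaced by the free ones:
\begin{equation}
W_\mu=\frac{|\mu|^2}{16\pi E_\nu}\int_0^1\frac{dy}{y^2}
\left[2(1-y)(X_1+X_2)+(2-y)^2\,Y\right].
\label{Wmu0}
\end{equation}
We keep the electron mass, because $y\sim1/\chi$ gives a sizeable correction.
Changing the variable from $Q^2$ to $\zeta$ we get
\begin{align}
Y&\equiv\frac1\pi\int_0^\infty dQ^2\,Q^2\,\im\hat\Pi
=\frac{2\alpha m_e^4}{\pi}\int_0^1dx\,\frac{v}{z^2}\,H(z),\\
X_\lambda&\equiv-\frac1\pi\int_0^\infty dQ^2\,\im\Sigma_\lambda
=\frac{2\alpha m_e^4}{3\pi}\int_0^1dx\,\frac{v(v+c_\lambda)}{z^2}\,\Ai(z)-Y,
\end{align}
where $H(z)=\int_z^\infty d\zeta\,(\zeta-z)\Ai_1(\zeta)$.

Since $H'''=-\Ai$ and $A(s+3)=s(s+1)A(s)$, the Mellin transform of $H$ is
$A(s)/(s+2)$. Insert the inverse transforms along a line ${\rm Re}\,s>0$ and put
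$\sigma=2(s+2)/3$, so that $z^{-s-2}=(y\chi/v)^\sigma$. The $x$ integrals
converge absolutely and give
\begin{equation}
\begin{pmatrix}X_1+X_2\\[1mm] Y\end{pmatrix}
=\frac{2\alpha m_e^4}{3\pi}\int\frac{ds}{2\pi i}\,A(s)B(\sigma-1)\,
(y\chi)^\sigma
\begin{pmatrix}\frac{9\sigma-5}{\sigma-1}-\frac4\sigma\\[1mm]
\frac2\sigma\end{pmatrix}.
\end{equation}
The $y$ integrals in~(\ref{Wmu0}) are $2/[\sigma(\sigma-1)]$ and
$4/[\sigma(\sigma-1)]+1/(\sigma+1)$, respectively. We arrive at
\begin{equation}
W_\mu=\frac{\alpha\,|\mu|^2\kappa^4}{24\pi^2E_\nu}\,h(\chi),
\label{Wmu}
\end{equation}
\begin{equation}
h(\chi)=\int\frac{ds}{2\pi i}\,A(s)\,B(\sigma-1)
\left[\frac{2(9\sigma-5)}{\sigma(\sigma-1)^2}+\frac{2}{\sigma(\sigma+1)}\right]
\chi^{2s/3}.
\end{equation}

Moving the contour to the left, we cross a simple pole at $s=0$, a double pole
at $s=-1/2$ and a simple pole at $s=-1$. The next singularity is a double pole
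at $s=-2$. The residues give
\begin{align}
h(\chi)={}&\frac{333\,\Gamma^2(1/3)}{35\cdot3^{2/3}\,\Gamma^2(2/3)}
-\frac{8\sqrt3}{\chi^{1/3}}
\left(\ln\frac{\chi}{4\sqrt3}-\gamma_E+\frac94\right)\nonumber\\
&-\frac{144\,|\Ai'(0)|\,B(-1/3)}{5\,\chi^{2/3}}+O(\chi^{-4/3}\ln\chi)
\nonumber\\
\simeq{}&17.90-13.86\,\chi^{-1/3}(\ln\chi-0.263)-15.31\,\chi^{-2/3}.
\label{h}
\end{align}

The same steps can be applied to the $b$ term as a test of
(\ref{M2})--(\ref{W}). With $\sigma=2(s+3)/3$ they give
\begin{align}
W_b&=\frac{\alpha|b|^2m_e^6}{24\pi^2E_\nu}\int\frac{ds}{2\pi i}\,
\frac{A(s+1)}{s}\,B(\sigma-2)\,K(\sigma)\,\chi^\sigma,\\
K(\sigma)&=\left[\frac{9\sigma-14}{\sigma-2}-\frac8\sigma\right]
\left[\frac2{\sigma(\sigma-1)}+\frac1{\sigma+1}\right]
+\frac{16}{\sigma^2(\sigma-1)} .\nonumber
\end{align}
The poles at $s=0$ and $s=-1$ yield
\begin{equation}
W_b\simeq\frac{2\alpha|b|^2\kappa^6}{27\pi^2E_\nu}
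\left[\ln\chi-\frac12\ln3-\gamma_E-\frac{29}{24}
-\frac{171}{56}\,\frac{3^{1/3}\pi^2}{\Gamma^4(2/3)}\,\chi^{-2/3}\right].
\end{equation}
For $eb=\sqrt2\,G_Fg_V$ and $g_A=0$ this agrees term by term with Eq.~(7)
of~\cite{KMR} for the probability of $\nu\to\nu e^+e^-$.

\subsection{Comparison with the free-quark and vacuum results}

Substituting~(\ref{g2}) and~(\ref{mu}) into~(\ref{Wg}) and~(\ref{Wmu}), and
omitting the small $g_1$ term, we find for $m_e\ll\kappa\ll m_\mu,m_\pi$
\begin{equation}
W^{(X)}=\frac{\alpha^2\alpha_s^2}{E_\nu M_X^4}\left[
\frac{h(\chi)}{6\pi^3}\,\kappa^4\,\Big|\sum_q\xi_qm_q\Big|^2
+\frac{3s_2\,C^2}{704\pi^2}\,\kappa^8\,\Big|\sum_q\frac{\xi_q}{m_q}\Big|^2
\right].
\label{main}
\end{equation}
This formula replaces~(\ref{free}). For $m_j\ll m_i$, and with the $u$ quark
dominating the last sum,
\begin{equation}
\frac{W^{(X)}}{W_{\rm free}}=\frac{3\alpha\,h(\chi)}{4\pi}
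\left|\frac{\overline m}{\xi_u\,\kappa}\right|^2
+1.1\times10^{-4}\left(\frac{C\kappa}{m_u}\right)^2 .
\end{equation}

As an illustration take $\kappa=10$~MeV, where $h\simeq11.7$, and the
approximate masses $m_u=0.9$~MeV, $m_c=0.4$~GeV and $m_t=110$~GeV at
$M_X=100$~TeV. The second term is then about $0.01$, so the free quark loop
overestimates the field-induced contribution a hundredfold. The first term is
about $2\times10^6$ for $|\xi_t|=|\xi_u|$. Even for $\xi_t=0$ it is about $30$,
because unitarity then requires $\xi_c=-\xi_u$.

The same dipole moment governs the decay in vacuum, with
$W_0=|\mu|^2m_i^4/(8\pi E_\nu)$ for $m_j\ll m_i$. Since $W_g\ge0$, the catalysis
by the field obeys
\begin{equation}
\frac{W^{(X)}}{W_0}\ \ge\ \frac{\alpha\,h(\chi)}{3\pi}
\left(\frac{\kappa}{m_i}\right)^4
\sim10^{26}\left(\frac{\kappa}{10~{\rm MeV}}\right)^4
\left(\frac{1~{\rm eV}}{m_i}\right)^4 .
\label{cat}
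\end{equation}
Neither $M_X$ nor the mixing parameters enter this bound.

\section{Conclusion}

The leptoquark-induced transition $\nu_i\to\nu_j\gamma$ in a crossed field has
been calculated for $\kappa\ll m_\mu,m_\pi$, with hadronic matrix elements in
place of the free quark loop and with the dressed photon propagator.

1. The axial amplitude is tied to the pseudoscalar densities by the exact
relation~(\ref{MA}). In QCD it cancels up to terms of order $(\kappa/m_\pi)^6$,
so the free-quark probability~(\ref{free}) does not apply in this range.

2. The leading field-induced amplitude is pseudoscalar and flips the helicity.
Its strength~(\ref{g2}) is fixed by the axion--photon coupling. The probability
is given by~(\ref{W}) for all $\chi$, and by~(\ref{small}) and~(\ref{main}) in
the two limits.

3. The field does remove the suppression by the neutrino mass, but it does so
through the dispersion and absorption of the photon. At $\chi\gg1$ the
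field-induced term grows as $E_\nu^{5/3}$. The dipole term grows as
$E_\nu^{1/3}$ and dominates for generic mixing.

4. Equations~(\ref{small}), (\ref{Wg}), (\ref{Wmu}) and~(\ref{cat}) hold for any
light neutral fermion with the couplings~(\ref{Leff}). Other heavy particles,
such as the scalars of the Pati--Salam model, would change only the values of
$\mu$ and $g_\lambda$.

The calculation has two limitations. The interval $m_\pi\lesssim\kappa\ll m_c$
is not covered: relation~(\ref{MA}) still holds there, but the functions $C_q$
require nonperturbative input. Also, QED corrections beyond the resummed
one-loop polarization operator are omitted. The known two- and three-loop terms
of that operator have relative sizes $\alpha$ and $\alpha^2\chi^{1/3}$ up to
logarithms~\cite{MMF}, but we have no all-order estimate for
$\alpha\chi^{2/3}\gtrsim1$, that is, for $\kappa\gtrsim6$~MeV.

\end{document}
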